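\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrM}{\mathcal{M}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Erd\H{o}s Matching Conjecture for Vector Spaces\\ for Almost All Matching Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How large can a family of $k$-spaces in $\FF_q^n$ be if no $s+1$ of its members
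intersect pairwise trivially? The parameter $s$ ranges up to about $q^{n-k}$, the size of a spread.
Ihringer showed that the largest families are unions of $s$ intersecting families
for $s$ up to roughly the fourth root of this number.

For fixed $k$, large $q$, and $n$ large in terms of $q$, we solve the problem exactly for all but a
vanishing proportion of the values of $s$. More precisely, let $s$ be close to $\alpha q^{n-k}$, where $0<\alpha<1$ is
less than $\frac12$ or irrational. Then the largest families consist of all $k$-spaces which meet a
set of $s$ points blocking the lines of an $(n-k+1)$-space. The proof combines fractional matchings with
Fourier analysis.

Neither condition on $\alpha$ can be dropped. Using maximal arcs, we show that unions of intersecting families
are not optimal near $\alpha = \frac12$ for $q$ even, and near infinitely many rational $\alpha$ in each characteristic.
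\end{abstract}

\section{Introduction}

Call a family an \textit{$s$-EM family} if it has no $s+1$ pairwise disjoint members.
The Erd\H{o}s Matching Conjecture \cite{Erdos1965} predicts that the maximum size of an $s$-EM family of
$k$-subsets of an $n$-set is attained by all $k$-sets which meet a given $s$-set, or by all $k$-sets
inside a given set of size $k(s+1)-1$. Frankl \cite{Frankl2013} proved this for $s$ up to about half the size
of a perfect matching, and Frankl and Kupavskii \cite{FranklKupavskii} reached about three fifths for large $s$.
Very recently, Chi, Sun, and Wang settled the case of fixed $k$ and large $s$; see the account in \cite{IK2026}.

This paper is about the same question for $k$-spaces in $\FF_q^n$, where \textit{disjoint} means
that the intersection is $\{0\}$. We refer to $1$-spaces as \textit{points} and to $2$-spaces as \textit{lines}.
There are $\gauss{n}{k}$ $k$-spaces and $[n] = \frac{q^n-1}{q-1}$ points. A \textit{matching}, or partial spread, is a
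set of pairwise disjoint $k$-spaces. It has at most $[n]/[k]$ members, so the relevant range is
$s \leq [n]/[k] \approx q^{n-k}$. For a set $T$ of points, let $\scrS(T)$ be the family of all $k$-spaces which
contain a point of $T$. If $T$ is a single point, then this intersecting family is called a \textit{dictator}.
If $|T|=s$, then $\scrS(T)$ is an $s$-EM family. Ihringer proposed the following.

\begin{conjecture}[{\cite[Conjecture 3]{Ihringer2021}}]\label{conj:em}
Every largest $s$-EM family of $k$-spaces in $\FF_q^n$ is, up to taking the complement, a union of $s$ intersecting families.
\end{conjecture}

Adapting a method of Metsch, he proved that the largest families are unions of $s$ intersecting families if
$16s \leq \min\{q^{\frac{n-k}{4}}, q^{\frac{n-2k+1}{3}}\}$. The problem is also discussed in \cite{LYFL}, but we
know of no substantially larger range in the literature. It should not be confused with the variant in which the sum of
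the $s+1$ subspaces is required to be direct. That variant, in which $s < n/k$, was posed in \cite{FSYZ} and solved by
Iarovikova and Kupavskii \cite{IK2026}.

We work with $k$ fixed and measure $s$ as a proportion of $[n]/[k]$. Say that $\alpha \in [0,1)$ is
\textit{admissible} if $\alpha < \frac12$ or $\alpha$ is irrational. Here is our main result.

\begin{theorem}\label{thm:main}
Let $k \geq 2$ and let $\alpha$ be admissible. There exist $\varepsilon > 0$ and $q_0$ such that the following
holds for all prime powers $q \geq q_0$, all $n \geq n_0(q,k,\alpha)$, and all $s \geq 1$ with
\begin{align*}
 \left| \frac{s[k]}{[n]} - \alpha \right| \leq \varepsilon.
\end{align*}
Every largest $s$-EM family $Y$ of $k$-spaces in $\FF_q^n$ equals $\scrS(T)$ for a set $T$ of $s$ points.
If $\alpha > 0$, then the sets $T$ which occur are precisely the $s$-sets which lie in an $(n-k+1)$-space and meet all of its lines, and
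\begin{align}
 |Y| = \gauss{n}{k} - \bigl([n-k+1]-s\bigr)\, q^{(k-1)(n-k)}. \label{eq:size}
\end{align}
\end{theorem}

By compactness, finitely many of the intervals $(\alpha-\varepsilon,\alpha+\varepsilon)$ cover $[0,\frac12-\delta]$.
As the rationals have measure zero, finitely many of those with $\alpha>0$ cover all of $[0,1]$ except for a set of measure
less than $\delta/2$. Hence, Conjecture \ref{conj:em} is true for almost all $s$.

\begin{corollary}\label{cor:main}
Let $k \geq 2$ and $\delta > 0$. Let $q \geq q_0(k,\delta)$ and $n \geq n_0(q,k,\delta)$.
\begin{enumerate}[(i)]
\item For all $s \leq (\frac12-\delta)[n]/[k]$, every largest $s$-EM family is a union of $s$ dictators.
\item For all but at most $\delta [n]/[k]$ of the integers $s \leq [n]/[k]$, every largest $s$-EM family is a union
of $s$ dictators and has the size given in \eqref{eq:size}.
\end{enumerate}
\end{corollary}

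The arithmetic condition on $\alpha$ reflects actual exceptions.

\begin{theorem}\label{thm:examples}
Let $k \geq 2$ and suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $q$ is even and $\alpha = 1-\frac1j$, where $j$ divides $q$ and $1<j<q$.
\item $q = r^h$ with $h \geq 2$ and $\alpha = (1-\frac1j)(1+\frac1r)$, where either $j=r$, or $r$ is even and $j>1$ divides $r$.
\end{enumerate}
Then for all large $n$ there is an $s$ with $|s[k]/[n] - \alpha| \leq 2/q$ and an $s$-EM family of $k$-spaces in $\FF_q^n$
which is larger than every union of $s$ intersecting families.
\end{theorem}

The case $j=2$ of (i) shows that the constant $\frac12$ in Corollary \ref{cor:main} is best possible. By (ii), the conclusion
of Theorem \ref{thm:main} fails for $\alpha = 1-r^{-2}$ whenever $r$ is a prime power.
Theorem \ref{thm:examples} concerns unions of intersecting families only; we do not study their complements.

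The proof of Theorem \ref{thm:main} begins by replacing $Y$ with a weight function on the points,
a step familiar from the set case \cite{AFHRRS}. Nearly all $k$-spaces then have weight close to $0$ or $1$. The main work
is in Section \ref{sec:weights}, where we show that such a weight function splits into finitely many parts carried by
$(n-k+1)$-spaces and one diffuse part. For admissible $\alpha$, a single subspace carries almost everything.
Section \ref{sec:main} turns this into an exact result, and Section \ref{sec:examples} contains the examples.

\section{Preliminaries}

\subsection{Geometry}

Throughout, $V = \FF_q^n$ with $n \geq 2k \geq 4$, and we identify a subspace with its set of points. Put
\begin{align*}
 \kappa = \frac{[k]}{[n]}, \qquad \kappa' = \frac{[k-1]}{[n-1]}, \qquad
 D = \gauss{n-1}{k-1} = \kappa \gauss{n}{k}, \qquad D_1 = q^{(k-1)(n-k)}.
\end{align*}
A point lies in $D$ $k$-spaces, and two distinct points lie in $\kappa' D$ of them. A random $k$-space through a line contains
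a given point off that line with probability $[k-2]/[n-2]$. Note that $[k-2]/[n-2] \leq \kappa' \leq \kappa$.
For a set $A$ of points we write $\|A\| = \kappa |A|$.

\begin{lemma}\label{lem:count}
Let $H$ be an $(n-k+1)$-space and let $T \subseteq H$ be a set of $s$ points.
\begin{enumerate}[(i)]
\item If $A$ is a set of points and $P \notin A$, then at most $\|A\| D$ of the $k$-spaces through $P$ meet $A$.
\item We have $1 \leq \|H\| \leq 2$. For each $P \in H$, exactly $D_1$ $k$-spaces $K$ satisfy $K \cap H = P$, and $D_1 \geq (1-2/q)D$.
\item We have $sD_1 \leq |\scrS(T)| \leq \gauss{n}{k} - ([n-k+1]-s)D_1$. The upper bound is attained if and only if $T$ meets
all lines of $H$.
\item If $Q \notin H$, then at least $\frac12\|T\| D$ of the $k$-spaces through $Q$ meet $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the union bound. Every $k$-space meets $H$, so $\|H\| \geq 1$, while $\|H\| \leq 2$ follows from
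$[n] \geq q^{n-k}[k]$ and $[n-k+1] \leq 2q^{n-k}$. The number of complements of $H/P$ in $V/P$ is $D_1$, and
$D_1/D \geq \prod_{i \geq 1}(1-q^{-i}) \geq 1-2/q$. This proves (ii) and both bounds in (iii).
The upper bound is attained precisely if $T$ meets all $K$ with $\dim (K \cap H) \geq 2$, and every line of $H$ has the form $K \cap H$.
For (iv), choose a random $k$-space $K$ through $Q$ and then a random point of $K \cap H$. The stabilizer of $H$ and $Q$ is
transitive on $H$, so this point lies in $T$ with probability $|T|/|H| \geq \frac12\|T\|$.
\end{proof}

\subsection{Matchings}

A \textit{fractional matching} of a hypergraph gives each edge $e$ a value $x_e \geq 0$ such that the \textit{load}
$\sum_{e \ni P} x_e$ of each vertex $P$ is at most $1$. Its \textit{size} is $\sum_e x_e$.
We need Kahn's version of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn \cite{Kahn1996}]\label{thm:kahn}
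For every integer $m$ and every $\delta>0$ there is a $\gamma>0$ with the following property. If an $m$-uniform hypergraph has a
fractional matching of size $\sigma$ with $\sum_{e \ni P,P'} x_e \leq \gamma$ for all distinct vertices $P, P'$, then it has a matching of size
at least $(1-\delta)\sigma$.
\end{theorem}

For us the vertices are points and $m=[k]$. In each application $q$, $k$, and $\delta$ are fixed, and all values are at most $\Lambda/D$ with
$\Lambda$ independent of $n$. The sum for a pair of points is then at most $\Lambda\kappa$, so the theorem applies once $n$ is large.

A \textit{weight function} is a map $w$ from the points to $[0,1]$. We write $w(A) = \sum_{P \in A} w(P)$.

\begin{lemma}\label{lem:cover}
Let $n$ be large in terms of $q$ and $k$, and let $Y$ be an $s$-EM family. Then there is a weight function $w$ with
$w(V) \leq (1+1/q)s$ such that $w(K) \geq 1$ for all but at most $sD/q$ members $K$ of $Y$.
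\end{lemma}
\begin{proof}
Choose $0<\gamma<1$ with $\frac{1+\gamma}{1-\gamma} \leq 1+\frac1q$ and put $\Lambda = 2q/\gamma$. By Theorem \ref{thm:kahn}, each
fractional matching of $Y$ with all values at most $\Lambda/D$ has size at most $(1+\gamma)s$. By linear programming duality there are
numbers $u(P) \geq 0$ and $v_K \geq 0$ with $u(K)+v_K \geq 1$ for all $K \in Y$ and
\begin{align*}
 u(V) + \frac{\Lambda}{D} \sum_{K \in Y} v_K \leq (1+\gamma)s.
\end{align*}
At most $2sD/(\Lambda\gamma) = sD/q$ members have $v_K>\gamma$. Take $w = \min\{1, u/(1-\gamma)\}$.
\end{proof}

The next lemma finds a matching which covers a prescribed set completely. It uses the standard device of a random reserve.

\begin{lemma}\label{lem:saturate}
Let $0<b\leq \frac1{20}$ and let $n$ be large in terms of $q$, $k$, and $b$. Let $T$ and $B$ be disjoint sets of points with $\|T\| \leq 1-9b$ and
$\|B\| \leq b$. For each $P \in T$, let $\scrE_P$ be a family of at least $(1-2b)D$ $k$-spaces which meet $T$ exactly in $P$. Then there is
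a matching which avoids $B$ and has one member in each $\scrE_P$.
\end{lemma}
\begin{proof}
Put $\rho = b/(2[k])$ and $c = \rho^{[k]}$. Let $R$ contain each point outside $T \cup B$ independently with probability $\rho$.
Then $\|R\| \leq b$ with probability at least $\frac12$. For $P \in T$, let $X_P$ count the members of $\scrE_P$ which lie in
$R \cup \{P\}$. By Lemma \ref{lem:count}(i), $\EE X_P \geq (1-3b)\rho^{[k]-1}D \geq 2cD$. Each point affects $X_P$ by at most $\kappa D$,
so the bounded differences inequality gives $\PP(X_P<cD) \leq \exp(-2c^2[n]/[k]^2)$. Hence, we can fix $R$ with $\|R\| \leq b$ and
$X_P \geq cD$ for all $P \in T$.

At least $(1-4b)D$ members of $\scrE_P$ avoid $B \cup R$. For each $P$, distribute a total value of $1$ evenly among these.
A point outside $T$ receives load at most $\|T\|/(1-4b) \leq 1$, so this is a fractional matching of size $|T|$.
Theorem \ref{thm:kahn} yields a matching which avoids $B \cup R$ and covers all but at most $c|T|/(2[k])$ points of $T$.

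We cover the remaining points $P$ one at a time by members of $\scrE_P$ inside $R \cup \{P\}$. The set $U$ of points of $R$ used so far always
satisfies $\|U\| \leq c/2$. It rules out at most $cD/2$ of the $X_P$ candidates, so we never get stuck.
\end{proof}

\section{Weight Functions}\label{sec:weights}

The weights of all $k$-spaces sum to $w(V)D$, so at most $w(V)D$ of them have weight at least $1$. Call a nonzero weight function
\textit{efficient} if at least $(1-5/q)\,w(V)D$ $k$-spaces have weight at least $1$. Let $\mu = w/w(V)$ be the associated probability
measure on the points. The aim of this section is the following result.

\begin{theorem}\label{thm:weights}
Fix $k \geq 2$ and an admissible $\alpha$. Consider a sequence of efficient weight functions $w$ on spaces $\FF_q^n$ with $n \geq 2k$, $q \to \infty$, and
$\kappa w(V) \to \alpha$. If $P$ is chosen according to $\mu$, then $w(P) \to 1$ in probability.
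If $\alpha>0$, then moreover there are $(n-k+1)$-spaces $H$ with $\mu(H) \to 1$.
\end{theorem}

Put $M = q^{n-k}$. We first show that many heavy lines force a heavy subspace. The proof starts with the third moment argument
known from the theorems of Roth and Meshulam \cite{Meshulam}.

\begin{lemma}\label{lem:fourier}
Let $c>0$ and let $q$ be large in terms of $k$ and $c$. Let $u$ be a weight function with $u(V) \leq 2M$ and
$\sum u(L)^2 \geq cM^2$, where the sum is over the lines $L$ with $u(L) \geq cq$. Then some $(n-k+1)$-space $H$ satisfies
$u(H) \geq (c^2/32)^{k-1} M$.
\end{lemma}
\begin{proof}
Let $\psi$ be a nontrivial additive character of $\FF_q$. Define $f(0)=0$ and $f(v) = u(\langle v \rangle)$ for vectors $v \neq 0$. For $\xi \in V^*$ put
\begin{align*}
 g(\xi) = \frac{1}{qM} \sum_{v} f(v)\psi(\xi(v)) = \frac{q\,u(\ker \xi) - u(V)}{qM}.
\end{align*}
Then $|g| \leq 2$, and Parseval's identity gives $\sum_\xi g(\xi)^2 \leq 2q^{k-1}$.

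Every ordered triple of distinct collinear points yields $q-1$ solutions of $v_1+v_2+v_3=0$. If $u(L) \geq cq$, then the products of the weights of
the triples on $L$ sum to at least $u(L)(u(L)-1)(u(L)-2) \geq \frac12 cq\, u(L)^2$. Hence,
\begin{align*}
 \sum_\xi g(\xi)^3 = \frac{q^n}{q^3M^3} \sum_{v_1+v_2+v_3=0} f(v_1)f(v_2)f(v_3)
 \geq \frac{q^n (q-1)}{q^3M^3} \cdot \frac{c^2 q M^2}{2} \geq \frac{c^2}{4} q^{k-1}.
\end{align*}
Put $\theta = c^2/16$ and $\Gamma = \{\xi : g(\xi)>\theta\}$. The terms outside $\Gamma$ contribute at most $2\theta q^{k-1}$, so
$|\Gamma| \geq \theta q^{k-1}/4$. Each $\xi \in \Gamma$ has $u(\ker \xi) \geq \theta M$.

Choose $\xi_1, \ldots, \xi_{k-1} \in \Gamma$ uniformly and independently, and let $H$ be their common kernel.
If $\pi(P)$ is the proportion of $\Gamma$ which vanishes on $P$, then $\sum_P u(P)\pi(P) \geq \theta M$. By convexity,
\begin{align*}
 \EE\, u(H) = \sum_P u(P) \pi(P)^{k-1} \geq u(V) \left(\frac{\theta M}{u(V)}\right)^{k-1} \geq 2(\theta/2)^{k-1} M.
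\end{align*}
The $\xi_i$ are linearly dependent with probability at most $kq^{k-2}/|\Gamma| \leq 4k/(\theta q)$. For large $q$, some linearly independent
choice therefore has $u(H) \geq (\theta/2)^{k-1}M$.
\end{proof}

For the rest of this section, fix a sequence as in Theorem \ref{thm:weights}. All limits and $o(1)$ terms refer to it.
It suffices to show that each subsequence has a further subsequence with the claimed properties, so we may pass to subsequences.

Choose a point $P$ according to $\mu$ and then a uniformly random $k$-space $K$ through $P$. Put $x = w(K)$.
A given $k$-space $K$ is chosen with probability $w(K)/(w(V)D)$, so efficiency says that
\begin{align*}
 \PP(x<1) + \EE\bigl[(1-1/x)\one_{x \geq 1}\bigr] \leq 5/q.
\end{align*}
As $x \leq 2cq(1-1/x)$ for $2<x\leq cq$, we obtain for each $c>0$ that
\begin{align}
 x \to 1 \text{ in probability}, \qquad \EE\bigl[x \one_{2<x\leq cq}\bigr] \leq 10c. \label{eq:x}
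\end{align}
We have $\kappa'/\kappa \to 1$ and $\kappa \to 0$. Hence, uniformly over all points $P$ and all point sets $A$,
\begin{align}
 \EE\bigl[w(K \cap A \setminus \{P\}) \mid P\bigr] = \kappa' w(A \setminus \{P\}) = \alpha \mu(A) + o(1). \label{eq:mean}
\end{align}
If $\alpha = 0$, then \eqref{eq:mean} gives $\EE[x-w(P)] \to 0$, and Theorem \ref{thm:weights} follows from \eqref{eq:x}.

\paragraph*{Assumption} From here to the end of the section, $\alpha>0$. Thus $w(V) = (\alpha+o(1))M$. We may assume that
$w(V) \leq M$ and $\kappa w(V) \leq 1$.

\medskip

Choose distinct $(n-k+1)$-spaces $H_1, H_2, \ldots$ greedily, so that $A_i = H_i \setminus (H_1 \cup \cdots \cup H_{i-1})$ has the
largest possible weight. After passing to a subsequence, $\mu(A_i)$ converges to some $\mu_i$ for each $i \geq 1$. Then
$\mu_1 \geq \mu_2 \geq \cdots$ and $\sum \mu_i \leq 1$. For $i \neq j$, the space $H_i \cap H_j$ has at most $[n-k] = o(M)$ points.
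So $\mu(H_i \cap H_j) \to 0$ and $\mu(H_i) \to \mu_i$.

Fix $r \geq 0$ and let $R_r$ be the set of points outside $H_1 \cup \cdots \cup H_r$. Call two points \textit{$r$-related} if they lie in a common $H_i$
with $i \leq r$. Let $y_r$ be the total weight of the points of $K \setminus \{P\}$ which are not $r$-related to $P$.
By Lemma \ref{lem:count}(ii), with probability at least $1-2r/q$ no other point of $K$ is $r$-related to $P$, and then $x = w(P)+y_r$.
The next lemma says that rare $k$-spaces contribute little to the mean of $y_r$.

\begin{lemma}\label{lem:tails}
Put $e_r = \limsup \EE[y_r \one_{x>2}]$.
\begin{enumerate}[(i)]
\item We have $e_r \to 0$ as $r \to \infty$. If $\mu_{r+1}=0$, then $e_r=0$.
\item If random variables $z$ tend to $0$ in probability and $|z| \leq C(1+y_r)$ for a constant $C$, then $\limsup \EE\,\bigl|\EE[z \mid P]\bigr| \leq Ce_r$.
\end{enumerate}
\end{lemma}
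\begin{proof}
For (i), it suffices to show that $e_r \leq 10c + c/\alpha^2$ whenever $c>0$ and $\mu_{r+1} < (c^2/512)^{k-1}$.
By \eqref{eq:x}, the range $2<x\leq cq$ contributes at most $10c$. As $\kappa' w(V) \leq 1$,
\begin{align}
 \EE[y_r \one_{x>cq}] \leq \sum_{(Q,Q')} \mu(Q)\mu(Q')\, p(\langle Q,Q'\rangle). \label{eq:pairs}
\end{align}
Here the sum is over the pairs of distinct points which are not $r$-related, and $p(L)$ is the proportion of $k$-spaces through the line $L$ which have weight more
than $cq$. On average, a $k$-space through $L$ has weight at most $\kappa w(V) \leq 1$ outside $L$. So if $w(L) < cq/2$, then
$p(L) \leq 2/(cq) = o(1)$ by Markov's inequality.

Now suppose that $L = \langle Q,Q' \rangle$ has $w(L) \geq cq/2$. Let $u = w\one_{R_r}$. As $L$ lies in none of $H_1, \ldots, H_r$, it has at most
$r$ points outside $R_r$. Thus $u(L) \geq w(L)/2 \geq cq/4$ for large $q$. By the greedy choice, each $(n-k+1)$-space $H$ has
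$u(H) \leq (\mu_{r+1}+o(1))M$. Lemma \ref{lem:fourier}, applied with $c/4$, shows that the pairs on these lines contribute at most
\begin{align*}
 \frac{4}{w(V)^2} \sum_{u(L) \geq cq/4} u(L)^2 < \frac{cM^2}{w(V)^2} = \frac{c}{\alpha^2}+o(1)
\end{align*}
to \eqref{eq:pairs}. This proves (i).

For (ii), we have $|z| \leq 3C$ if $x \leq 2$, so $\EE[|z|\one_{x \leq 2}] \to 0$. The event $x>2$ contributes at most
$C\,\PP(x>2)+C\,\EE[y_r\one_{x>2}]$ to $\EE|z|$. Finally, $\EE\,|\EE[z \mid P]| \leq \EE|z|$.
\end{proof}

We can now read off the weights of the points. Put
\begin{align*}
 a_0 = 1-\alpha, \qquad a_i = 1-\alpha+\alpha\mu_i \quad (i \geq 1).
\end{align*}
By \eqref{eq:mean}, $\EE[y_r \mid P]$ equals $\alpha+o(1)$ for $P \in R_r$. It equals $\alpha(1-\mu_i)+o(1)$ if $H_i$ is the only one of
$H_1, \ldots, H_r$ which contains $P$. Hence, Lemma \ref{lem:tails}(ii) with $z = w(P)+y_r-1$ gives
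\begin{align}
 \limsup\, \EE\Bigl[ |w(P)-a_0|\one_{P \in R_r} + \sum_{i=1}^r |w(P)-a_i| \one_{P \in A_i} \Bigr] \leq e_r. \label{eq:values}
\end{align}
We will also use that small sets can be ignored. Namely, by \eqref{eq:x} and \eqref{eq:mean},
\begin{align}
 \text{if } \mu(B) \to 0, \text{ then } w(K \setminus B) \to 1 \text{ in probability}. \label{eq:ignore}
\end{align}

\begin{lemma}\label{lem:finite}
Only finitely many $\mu_i$ are positive.
\end{lemma}
\begin{proof}
Let $\Omega = \{a_0, a_1, \ldots\}$. As $a_1 \geq a_2 \geq \cdots$ converges to $a_0$, the set $\Omega$ is compact, and every
sequence in $\Omega$ has a non-increasing subsequence.

Suppose that $\mu_i>0$. Letting $r \to \infty$ in \eqref{eq:values}, we find sets $B$ with $\mu(B) \to 0$ such that all weights outside $B$ are
within $o(1)$ of $\Omega$, and all weights on $A_i \setminus B$ equal $a_i+o(1)$. The event $P \in A_i \setminus B$ has probability
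$\mu_i+o(1)$. So by \eqref{eq:ignore} there are $k$-spaces $K$ which meet $A_i \setminus B$ and satisfy $w(K \setminus B) = 1+o(1)$.
Each of them has at most $J = 2/(1-\alpha)$ points outside $B$. By compactness, $1$ is a sum of at most $J$ elements of $\Omega$, the first of which is $a_i$.

If infinitely many $\mu_i$ are positive, then we obtain an infinite sequence of such sums in which the first term strictly decreases. Pass to a subsequence
in which the number of terms is constant and each term is non-increasing. Then the sums strictly decrease, although all of them equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $r$ be the number of positive $\mu_i$, so $e_r=0$. Put $A_0 = R_r$ and $\mu_0 = 1-\mu_1-\cdots-\mu_r$, and let $I$ be the set of all
$i \in \{0, \ldots, r\}$ with $\mu_i>0$. By \eqref{eq:values} there are sets $B$ with $\mu(B) \to 0$ such that each point $Q \notin B$ lies in at most one of
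$H_1, \ldots, H_r$, belongs to some $A_{i(Q)}$ with $i(Q) \in I$, and has weight $a_{i(Q)}+o(1)$. Only finitely many sums of the positive numbers
$a_0, \ldots, a_r$ (with repetitions) are less than $2$. Hence, \eqref{eq:ignore} shows that
\begin{align}
 \sum_{Q \in K \setminus B} a_{i(Q)} = 1 \qquad \text{with probability } 1-o(1). \label{eq:exact}
\end{align}
It remains to show that $\mu_1=1$, since then $\mu(H_1) \to 1$ and $a_1=1$.

Let $\alpha<\frac12$. Then all $a_i$ exceed $\frac12$, so the sum in \eqref{eq:exact} has just one term. For each $i \in I$, we have
$P \in A_i \setminus B$ with probability $\mu_i+o(1)$, and therefore $a_i=1$. This forces $i \neq 0$ and $\mu_i=1$.

Let $\alpha$ be irrational. On the rational span of $1, a_0, \ldots, a_r$, choose a $\QQ$-linear functional $\lambda$ with
$\lambda(1)=0$ and $\lambda(\alpha)=1$. Put $\varphi_i = \lambda(a_i)/a_i$ and
\begin{align*}
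 z = \sum_Q \varphi_{i(Q)} w(Q),
\end{align*}
where $Q$ runs over the points of $K \setminus B$ which equal $P$ or are not $r$-related to $P$. Applying $\lambda$ to \eqref{eq:exact}, we see that
$z \to 0$ in probability. Also $|z| \leq C(1+y_r)$ with $C = \max |\varphi_i|$. Write $S = \sum_{j \in I} \mu_j\varphi_j$.
For $P \in A_i \setminus B$, Equation \eqref{eq:mean} gives
\begin{align*}
 \EE[z \mid P] = o(1) + \begin{cases} a_0\varphi_0 + \alpha S & \text{if } i=0,\\
 a_i\varphi_i + \alpha(S-\mu_i\varphi_i) & \text{if } i \geq 1. \end{cases}
\end{align*}
In both cases this is $(1-\alpha)\varphi_i+\alpha S+o(1)$. As $e_r=0$, Lemma \ref{lem:tails}(ii) yields
\begin{align*}
 (1-\alpha)\varphi_i+\alpha S = 0 \qquad \text{for all } i \in I.
\end{align*}
Multiplying by $\mu_i$ and summing shows that $S=0$. Hence, $\lambda(a_i)=0$ for all $i \in I$. Since $\lambda(a_0)=-1$, we have $0 \notin I$, so
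$\mu_1+\cdots+\mu_r=1$. Thus $a_1+\cdots+a_r = r(1-\alpha)+\alpha$. Applying $\lambda$ gives $0 = 1-r$, so $r=1$ and $\mu_1=1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

By Lemma \ref{lem:count}, a largest $s$-EM family has at least $(1-2/q)sD$ members if $\kappa s \leq 1$.
We first prove a stability statement for all families of this size.

\begin{lemma}\label{lem:stability}
Let $k \geq 2$, let $\alpha$ be admissible, and let $\eta>0$. There are $\varepsilon>0$ and $q_0$ such that the following holds for $q \geq q_0$,
$n \geq n_0(q,k)$, and $s \geq 1$ with $|\kappa s-\alpha| \leq \varepsilon$. For each $s$-EM family $Y$ with $|Y| \geq (1-2/q)sD$ there is a set $T_0$ of points such that
\begin{enumerate}[(i)]
\item $(1-\eta)s \leq |T_0| \leq s$,
\item each $P \in T_0$ lies in at least $(1-\eta)D$ members of $Y$ which contain no other point of $T_0$,
\item if $\alpha>0$, then $T_0$ lies in an $(n-k+1)$-space $H$.
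\end{enumerate}
\end{lemma}
\begin{proof}
Take $n_0$ from Lemma \ref{lem:cover}. If the claim is false, then there is a sequence of counterexamples with $q \to \infty$ and $\kappa s \to \alpha$.
Let $w$ be given by Lemma \ref{lem:cover} and put $Y^+ = \{K \in Y: w(K) \geq 1\}$. Then
\begin{align*}
 (1-3/q)sD \leq |Y^+| \leq w(V)D \leq (1+1/q)sD.
\end{align*}
Hence, $w(V) = (1+o(1))s$ and $|Y^+| \geq (1-5/q)w(V)D$. In particular, $w$ is efficient and Theorem \ref{thm:weights} applies.
Let $A$ be the set of points of weight more than $\frac23$. If $\alpha>0$, then we keep only those in the space $H$ provided by that theorem.
We have $\mu(A) \to 1$.

Choose $P$ and $K$ as in Section \ref{sec:weights}. Then $\PP(K \in Y^+) \geq |Y^+|/(w(V)D) \to 1$. A $k$-space with two points in $A$ has weight more than
$\frac43$, so \eqref{eq:x} shows that $K \cap A = \{P\}$ with probability $1-o(1)$. By Markov's inequality, the points $P \in A$ with
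\begin{align*}
 \PP\bigl(K \in Y \text{ and } K \cap A = \{P\} \mid P\bigr) \geq 1-\eta
\end{align*}
have total weight $(1-o(1))s$. As $w \leq 1$, there are eventually at least $(1-\eta)s$ of them. Let $T_0$ consist of all of them, or of $s$ of them if there are
more. This set has the required properties, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $b = (1-\alpha)/20$. Let $\eta = b^2/20$ if $\alpha=0$, and $\eta = \min\{b^2,\alpha\}/20$ otherwise.
Choose $\varepsilon \leq \eta$ and $q_0 \geq 2/\eta$ as in Lemma \ref{lem:stability}. Fix $q \geq q_0$ and let $n$ be large; in particular,
$\kappa \leq \min\{\eta, b/(2[k])\}$. Note that $\kappa(s+1) \leq 1-9b$.
Let $Y$ be a largest $s$-EM family, and take $T_0$ and, if $\alpha>0$, also $H$ from Lemma \ref{lem:stability}.

\smallskip\noindent\textit{Step 1: enlarging $T_0$.}
Start with $T=T_0$. As long as $|T| \leq s$ and some point lies in more than $(1-b)D$ members of $Y \setminus \scrS(T)$, add this point to $T$.
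Let $T_1 = T \setminus T_0$ at the end. Then $|T_1| \leq \eta s+1$, so $\|T_1\| \leq 2\eta$.
For $P \in T$, let $\scrE_P$ consist of the members of $Y$ which meet $T$ exactly in $P$. By Lemma \ref{lem:count}(i),
\begin{align*}
 |\scrE_P| \geq (1-b-2\eta)D \geq (1-2b)D.
\end{align*}
By Lemma \ref{lem:saturate}, $Y$ contains a matching of size $|T|$, so $|T| \leq s$. Thus the process stopped because no point lies in more than
$(1-b)D$ members of $Y' = Y \setminus \scrS(T)$. Put $s' = s-|T| \leq \eta s$.

\smallskip\noindent\textit{Step 2: we have $|Y'| \leq (1-b/4)s'D$.}
Otherwise, choose $Y'' \subseteq Y'$ with $(1-b/4)s'D < |Y''| \leq s'D+1$. Giving each member of $Y''$ the value $1/((1-b)D)$ defines a fractional matching
of size more than $(1+3b/4)s'$. We distinguish two cases.

Suppose that $[k]\kappa(s'+1) \leq b$. By Theorem \ref{thm:kahn} with $\delta = b/4$, the family $Y''$ contains a matching of size $s'+1$.
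The set $B$ of points which it covers is disjoint from $T$ and satisfies $\|B\| \leq b$. Lemma \ref{lem:saturate} extends the matching by $|T|$ members of $Y$.
This gives a matching of size $s+1$, a contradiction.

Suppose that $[k]\kappa(s'+1) > b$. Then $\kappa s' \geq b/(2[k])$, so $s' \geq bs/(2[k])$. Let $B$ be the set of points which lie in more than $bD$ members of $Y''$.
We claim that $\|B\| \leq b$. If not, choose $B' \subseteq B$ with $b/4 \leq \|B'\| \leq b/2$. Each point of $B'$ lies in at least $bD/2$ members of $Y''$
which contain no other point of $B'$. Then
\begin{align*}
 \frac{b^2}{8} \leq \frac{b}{2}\|B'\| \leq \frac{\kappa|Y''|}{D} \leq \kappa s'+\kappa \leq 2\eta \leq \frac{b^2}{10},
\end{align*}
which is absurd. So at least $(1-3b)D$ members of each $\scrE_P$ avoid $B$. For each $P \in T$, distribute a total value of $1$ evenly among these, and add this
to the fractional matching of $Y''$. Points of $T$ or of $B$ receive load from only one of the two parts, so their load is at most $1$.
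Any other point has load at most
\begin{align*}
 \frac{b}{1-b} + \frac{1-9b}{1-3b} \leq 1.
\end{align*}
We obtain a fractional matching of $Y$ of size more than $|T|+(1+3b/4)s' \geq (1+b^2/(4[k]))s$.
By Theorem \ref{thm:kahn}, $Y$ contains a matching of size more than $s$, again a contradiction.

\smallskip\noindent\textit{Step 3: we have $Y = \scrS(T)$.}
Add $s'$ further points to $T$, one at a time. If $\alpha=0$, then we choose them arbitrarily. As $\kappa s \leq \eta$, each of them adds at least $(1-\eta)D$
members to $\scrS(T)$. If $\alpha>0$, then we choose them in $H$, which has more than $s$ points. The current set always lies in $H \cup T_1$, so each new point adds at least
\begin{align}
 D_1 - \|T_1\|D \geq (1-3\eta)D \label{eq:gain}
\end{align}
members. The result is an $s$-EM family. By Step 2 and the choice of $Y$,
\begin{align*}
 |\scrS(T)| + (1-3\eta)s'D \leq |Y| \leq |\scrS(T)| + (1-b/4)s'D.
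\end{align*}
As $3\eta<b/4$, we have $s'=0$. Then $Y'$ is empty and $Y = \scrS(T)$.

\smallskip\noindent\textit{Step 4: the shape of $T$ for $\alpha>0$.}
Suppose that there is a point $Q \in T \setminus H$. We have $\|T_0\| \geq (1-\eta)(\alpha-\eta) \geq \alpha/2$. By Lemma \ref{lem:count}(iv), deleting $Q$ from $T$
removes at most $(1-\alpha/4)D$ members from $\scrS(T)$. As in \eqref{eq:gain}, adding a point of $H \setminus T$ in its place gains at least $(1-3\eta)D$ members, which is
more. Hence, $T \subseteq H$. Finally, $\kappa[n-k] \leq 2/q < \kappa s$, so some $s$-subset of $H$ contains a hyperplane of $H$ and thus meets all lines of $H$.
Now Lemma \ref{lem:count}(iii) gives both \eqref{eq:size} and the description of the sets $T$.
\end{proof}

\section{Exceptional Families and Future Work}\label{sec:examples}

In \cite{Ihringer2021} it is observed that the secants of an elliptic quadric in $\FF_q^4$ come close to the best unions of intersecting families.
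In our language, that example puts weight $\frac12$ on each point of the quadric. We use cones over weighted point sets of the projective plane $\PG(2,q)$.

\begin{lemma}\label{lem:cone}
Let $w_0$ be a weight function on $\PG(2,q)$ of total weight $\tau$ such that $\ell \geq q\tau+3$ lines have weight at least $1$.
Let $k \geq 2$, let $n$ be large, and put $s = \lfloor \tau q^{n-k-1} \rfloor + [n-k-1]$. Then some $s$-EM family of $k$-spaces in $\FF_q^n$ is larger than
every union of $s$ intersecting families.
\end{lemma}
\begin{proof}
Let $W$ be an $(n-k-1)$-space and identify a $3$-space $\Pi$ of $V/W$ with $\PG(2,q)$. Give weight $1$ to the points of $W$. Give a point outside $W$ the
weight of its image if this lies in $\Pi$, and weight $0$ otherwise. The total weight is $\tau q^{n-k-1}+[n-k-1]$, so the $k$-spaces of weight at least $1$ form an
$s$-EM family $Y$. It contains all $k$-spaces which meet $W$. The remaining $k$-spaces map onto the hyperplanes of $V/W$, each equally often.
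Exactly $\ell q^{k-2}+[k-2]$ of these $[k+1]$ hyperplanes contain one of the $\ell$ lines. Hence,
\begin{align}
 \frac{|Y|}{\gauss{n}{k}} \geq \frac{[k-1]+\tau q^{k-1}+2q^{k-2}}{[k+1]}
 > \frac{[k-1]}{[k+1]} + \frac{\tau(q-1)+1}{q^2}, \label{eq:lower}
\end{align}
where we used $[k+1] < q^{k+1}/(q-1)$ and $2(q-1) \geq q$. The gap in the last inequality does not depend on $n$.

Now let $T$ be a set of at most $s$ points. If a $(k+1)$-space contains $t$ points of $T$, then at most $[k-1]+tq^{k-1}$ of its $k$-subspaces meet $T$:
the first point lies in $[k]$ of them and each further point adds at most $q^{k-1}$. Averaging over all $(k+1)$-spaces gives
\begin{align}
 \frac{|\scrS(T)|}{\gauss{n}{k}} \leq \frac{[k-1]}{[k+1]} + \frac{q^{k-1}s}{[n]}. \label{eq:upper}
\end{align}
As $n \to \infty$, the right-hand side of \eqref{eq:upper} tends to the right-hand side of \eqref{eq:lower}.

It remains to account for intersecting families which are not contained in a dictator. In such a family, fix a member $K_0$ and, for each point $P \in K_0$, a member
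$K_P$ not through $P$. Every member contains some $P \in K_0$ and some point of $K_P$, so there are at most $[k]^2\kappa D$ members.
Thus $s$ of these families cover a proportion of at most $[k]^2\kappa^2 s$ of all $k$-spaces, and this tends to $0$.
\end{proof}

A \textit{maximal arc of degree $j$} in $\PG(2,r)$ is a nonempty point set which meets each line in $0$ or $j$ points. It has $(j-1)(r+1)+1$ points.
The complement of a line is an example with $j=r$. Denniston \cite{Denniston} constructed examples for all even $r$ and all divisors $j>1$ of $r$.
In the second part below we lift a maximal arc by the trace map. For $j=2$ this idea goes back to Korchm\'aros and Mazzocca \cite{KM}; see \cite{CW} for
generalizations of their arcs.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The integer $s$ in Lemma \ref{lem:cone} satisfies
\begin{align*}
 \kappa s \to (1-q^{-k})\left(\frac{\tau}{q}+\frac{1}{q(q-1)}\right) \qquad (n \to \infty).
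\end{align*}
In both cases $q \geq 4$, so it suffices to find a suitable $w_0$ with $\alpha q \leq \tau \leq \alpha q+1$.

(i) Put weight $1/j$ on each point of a maximal arc of degree $j$ in $\PG(2,q)$. Then $\tau = \alpha q+1 \geq 3$. All lines have weight $0$ or $1$, so
$\ell = (q+1)\tau \geq q\tau+3$.

(ii) Let $\scrM$ be a maximal arc of degree $j$ in $\PG(2,r)$ through $O = (0:1:0)$, and let $\Tr$ be the trace from $\FF_q$ to $\FF_r$.
In $\PG(2,q)$, consider the $r+1$ lines through $O$ which are defined over $\FF_r$. Their points other than $O$ have the form $(x:y:z)$ with
$(x,z) \in \FF_r^2 \setminus \{0\}$ and $y \in \FF_q$. Give such a point weight $1/j$ if $(x:\Tr y:z) \in \scrM$. All other points get weight $0$.
Each of the $r+1$ lines then has weight $(1-\frac1j)\frac{q}{r} \geq 1$, so $\tau = \alpha q$.

A line not through $O$ has an equation $y = ax+bz$. Its weight is $1/j$ times the number of points of $\scrM$ on the line $y = \Tr(a)x+\Tr(b)z$ of $\PG(2,r)$,
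so it is $0$ or $1$. Each point other than $O$ is on $q$ such lines. Hence, exactly $q\tau$ of them have weight $1$, and $\ell = q\tau+r+1 \geq q\tau+3$.
\end{proof}

Several questions remain. We have not determined the largest families near the rational values $\alpha \geq \frac12$, nor for $s$ very close to $[n]/[k]$.
All examples in Theorem \ref{thm:examples} need a non-prime field. It is conceivable that for large primes $q$ the conclusion of
Theorem \ref{thm:main} holds for every $\alpha<1$. At $\alpha = 1-\frac1j$, this would seem to require a stability version of the theorem of Ball, Blokhuis, and Mazzocca
\cite{BBM} that Desarguesian planes of odd order have no nontrivial maximal arcs.

Our argument gives no explicit value of $q_0$. It also needs $n$ to be large in terms of $q$, because it relies on Theorem \ref{thm:kahn}.
Theorem \ref{thm:weights} holds for all $n \geq 2k$, so the obstacle in small dimension is the construction of large partial spreads inside dense families.

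\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, B. Sudakov,
Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels,
J. Combin. Theory Ser. A 119 (2012) 1200--1215.

\bibitem{BBM} S. Ball, A. Blokhuis, F. Mazzocca,
Maximal arcs in Desarguesian planes of odd order do not exist, Combinatorica 17 (1997) 31--41.

\bibitem{CW} B. Csajb\'ok, Zs. Weiner, Generalizing Korchm\'aros--Mazzocca arcs, arXiv:2008.10347.

\bibitem{Denniston} R. H. F. Denniston, Some maximal arcs in finite projective planes,
J. Combin. Theory 6 (1969) 317--319.

\bibitem{Erdos1965} P. Erd\H{o}s, A problem on independent $r$-tuples,
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 8 (1965) 93--95.

\bibitem{FSYZ} B. Feng, C. Shangguan, Y. Yang, C. Zhang,
An Erd\H{o}s Matching Conjecture for vector spaces, arXiv:2606.24529.

\bibitem{Frankl2013} P. Frankl, Improved bounds for Erd\H{o}s' Matching Conjecture,
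J. Combin. Theory Ser. A 120 (2013) 1068--1072.

\bibitem{FranklKupavskii} P. Frankl, A. Kupavskii, The Erd\H{o}s Matching Conjecture and concentration inequalities,
J. Combin. Theory Ser. B 157 (2022) 366--400.

\bibitem{IK2026} E. Iarovikova, A. Kupavskii, Erd\H{o}s Matching Theorem for vector spaces, arXiv:2612.08385.

\bibitem{Ihringer2021} F. Ihringer, Remarks on the Erd\H{o}s Matching Conjecture for vector spaces,
European J. Combin. 94 (2021) 103306, arXiv:2002.06601.

\bibitem{Kahn1996} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,
Random Structures Algorithms 8 (1996) 149--157.

\bibitem{KM} G. Korchm\'aros, F. Mazzocca, On $(q+t)$-arcs of type $(0,2,t)$ in a Desarguesian plane of order $q$,
Math. Proc. Cambridge Philos. Soc. 108 (1990) 445--459.

\bibitem{LYFL} J. Liu, G. Yu, L. Feng, Y. Li,
$\mathcal{L}$-intersecting or configuration forbidden families on set systems and vector spaces over finite fields, arXiv:2403.04289.

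\bibitem{Meshulam} R. Meshulam, On subsets of finite abelian groups with no 3-term arithmetic progressions,
J. Combin. Theory Ser. A 71 (1995) 168--172.

\end{thebibliography}

\end{document}
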